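\documentclass[a4paper, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{tikz}

\title{Mercat's conjecture for curves on rational surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem*{NaC}{Notation and Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mcO}{\mathcal{O}}

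\begin{document}

\begin{abstract}
We prove Mercat's conjecture, in every rank, for a smooth curve $C$
on a rational surface $S$ whenever $-K_S.C \geq \Cliff(C)+5$.
This covers all smooth curves on rational surfaces of Picard number
at most seven, and in particular all curves on smooth cubic surfaces.
Every higher rank Clifford index of such a curve equals the classical one.

The main tool is a Clifford type theorem which turns a bound for
Euler characteristics of semistable sheaves on $S$ into the same bound
for global sections of semistable bundles on $C$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Motivation and Results}
Let $C$ be a smooth projective curve of genus $g \geq 4$.
The Clifford index $\Cliff(C)$ is the minimum of $\deg L-2h^0(L)+2$
over line bundles $L$ with $h^0(L), h^1(L) \geq 2$.
It measures how much Clifford's theorem can be improved on $C$.
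Clifford's theorem also holds for semistable bundles \cite{bgn97},
and Mercat proposed that the same improvement is valid in every rank.

\begin{conj}[\cite{mer02}] \label{conj:mercat}
Let $E$ be a semistable bundle on $C$ of rank $r$ and slope $\mu$.
\begin{enumerate}
\item If $\Cliff(C)+2 \leq \mu \leq 2g-4-\Cliff(C)$, then
\[
h^0(E)/r \leq 1+\frac{\mu-\Cliff(C)}{2}.
\]
\item If $1 \leq \mu \leq \Cliff(C)+2$, then
\[
h^0(E)/r \leq 1+\frac{\mu-1}{\Cliff(C)+1}.
\]
\end{enumerate}
\end{conj}

Lange and Newstead \cite{ln10} defined the \emph{rank $r$ Clifford index}
$\Cliff_r(C)$ as the minimum of $\mu(E)-2h^0(E)/r+2$ over semistable bundles $E$
of rank $r$ with $h^0(E) \geq 2r$ and $\mu(E) \leq g-1$.
The conjecture predicts that $\Cliff_r(C)=\Cliff(C)$ for all $r$.

It is now known that this fails on many curves lying on K3 surfaces
\cite{fo12, fey22, fl21, lmn12}, and the problem has become
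to find out which curves satisfy the conjecture.
In rank two, a general curve does \cite{bf18}.
Results valid in all ranks are much scarcer.
The cases $\Cliff(C) \leq 2$ go back to \cite{bgn97, mer02, re98},
so from now on we assume $\Cliff(C) \geq 3$.
To our knowledge, the only such curves for which $\Cliff_r(C)=\Cliff(C)$
has been established in print for every $r$ are smooth plane curves,
by Feyzbakhsh and Li \cite{fl21}.

In this paper we settle the problem for a large class of curves
on arbitrary rational surfaces.

\begin{thm}[Theorem \ref{thm:main}] \label{thm:mainintro}
Let $S$ be a smooth projective rational surface,
and $C \subset S$ a smooth curve with $\Cliff(C) \geq 3$. If
\begin{equation} \label{eq:hyp}
-K_S.C \geq \Cliff(C)+5,
\end{equation}
then Conjecture \ref{conj:mercat} holds for $C$ in every rank,
and $\Cliff_r(C)=\Cliff(C)$ for all $r \geq 1$.
\end{thm}

Neither $S$ nor $C$ is assumed to be general, $C$ need not be ample,
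and $-K_S$ need not be effective.
One can often check (\ref{eq:hyp}) without knowing the Clifford index.

\begin{thm}[Corollary \ref{cor:cases}] \label{thm:casesintro}
Let $C$ be a smooth curve with $\Cliff(C) \geq 3$.
Conjecture \ref{conj:mercat} holds for $C$ in every rank in each of the following cases.
\begin{enumerate}
\item $C$ lies on a smooth rational surface of Picard number at most $7$.
\item $C$ lies on a smooth rational surface $S$ with
$K_S.C<0$ and $(K_S.C)^2 \geq 3C^2$.
\item $C$ is the normalization of a plane curve of degree $n$
whose singular points, including the infinitely near ones,
have multiplicities adding up to at most $2n-1$.
\end{enumerate}
\end{thm}

Case (1) includes Hirzebruch surfaces and weak del Pezzo surfaces
of degree at least $3$. Case (3) includes plane curves of degree $n$
with at most $n-1$ nodes, in any position.

There is little room for improvement in these statements.
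Theorem \ref{thm:mainintro} is false with $2$ in place of $5$,
and Theorem \ref{thm:casesintro} (1) is false with $9$ in place of $7$;
see Remark \ref{rmk:genus7}.
For surfaces in $\bP^3$ we obtain a complete answer.

\begin{thm}[Corollary \ref{cor:P3}] \label{thm:P3intro}
Let $S \subset \bP^3$ be a smooth surface.
Conjecture \ref{conj:mercat} holds for all smooth curves $C \subset S$
with $\Cliff(C) \geq 3$ if and only if $\deg S \leq 3$.
\end{thm}

\subsection{Strategy of the proof}
We begin with the known approach for plane curves \cite{fl21},
which builds on \cite{bay18, fey20}.
A bundle $E$ on $C$ is viewed as a torsion sheaf $\iota_*E$ on the surface.
A strong form of the Bogomolov--Gieseker (BG) inequality limits the first wall
of $\iota_*E$ in the space of Bridgeland stability conditions.
Then $h^0(E)$ is estimated from a Harder--Narasimhan (HN) polygon.
Li \cite{li19} and Koseki \cite{kos22} obtained Clifford type bounds in this way
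for particular curves on the quartic del Pezzo surface and on the quadric;
see also \cite{fklr25}.
In \cite{fl21, kos22, li19}, the class of the curve is proportional to $K_S$,
and the BG inequality that is used depends on this fact.

To treat arbitrary classes, we polarize $S$ by $C$ itself,
and we work with $\chi$ rather than $\ch_2$. The proof has three steps.
\begin{enumerate}
\item We show that a convex upper bound for $\chi/\rk$ of semistable sheaves on $S$
is also an upper bound for $h^0/\rk$ of semistable bundles on $C$,
as soon as $-K_S.C$ passes an explicit threshold (Theorem \ref{thm:transfer}).
Here the first wall and the HN polygon are replaced by two linear forms.
Only slope stability is needed, so it is enough that $C$ is nef and big.

\item We prove such a bound on $S$ (Theorem \ref{thm:BG}).
A minimal counterexample has nef first Chern class.
We intersect this class with a pseudo-effective adjoint class $C+tK_S$,
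where the minimal model program relates $t$ to $\Cliff(C)$.

\item Steps (1) and (2) give the first inequality of Conjecture \ref{conj:mercat}
and a weaker form of the second. A kernel bundle argument on $C$
then gives the second inequality (Lemma \ref{lem:small}).
\end{enumerate}

\subsection{Open problems}
\begin{enumerate}
\item The best constant in (\ref{eq:hyp}) is $3$, $4$ or $5$, and we do not know which.
Likewise, we do not know whether Theorem \ref{thm:casesintro} (1)
extends to Picard number $8$. For pluri-anticanonical curves on a del Pezzo surface
of degree $2$, the threshold in step (1) is narrowly missed.

\item It would be interesting to classify the bundles computing $\Cliff_r(C)$
in Theorem \ref{thm:mainintro}.

\item Our argument uses $\chi(\mcO_S)=1$. An extension to ruled surfaces over
elliptic curves would cover curves on cones over smooth plane cubics.
\end{enumerate}

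\subsection{Plan of the paper}
Section \ref{section:prelim} collects facts on slope stability and adjoint classes.
Steps (1) and (2) are carried out in Sections \ref{section:clifford}
and \ref{section:BG}.
Theorem \ref{thm:mainintro} is proved in Section \ref{section:mercat},
and Theorems \ref{thm:casesintro} and \ref{thm:P3intro} in Section \ref{section:examples}.

\begin{NaC}
The base field is $\bC$. Smooth curves and surfaces are projective and connected.
Unless stated otherwise, $\iota \colon C \hookrightarrow S$ is a smooth curve
of genus $g \geq 4$ on a smooth rational surface.
\begin{itemize}
\item We write $K:=K_S$ and
\[
\gamma:=g-1, \quad \kappa:=-K.C, \quad \tau:=C^2=2\gamma+\kappa, \quad c:=\Cliff(C)+2.
\]
We use the classical inequalities $c \leq \gon(C)$ and $\gamma \geq 2c-4$.

\item For a coherent sheaf $G$ on $S$ we put
\[
r(G):=\rk G, \quad d(G):=c_1(G).C, \quad e(G):=\chi(G)-r(G).
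\]
These are additive in short exact sequences, and $d(\mcO_S)=e(\mcO_S)=0$.
\end{itemize}
\end{NaC}

\section{Preliminaries} \label{section:prelim}
In Sections \ref{section:prelim}--\ref{section:mercat} we assume $\kappa>0$.
Then $\tau>0$, so $C$ is nef and big.

\subsection{Slope stability}
For a non-zero torsion free sheaf $G$ on $S$, put $\mu(G):=d(G)/r(G)$.
We call $G$ \emph{semistable} (resp.\ \emph{stable}) if
$\mu(G') \leq \mu(G)$ (resp.\ $<$) for all subsheaves $G'$ with $0<r(G')<r(G)$.
The usual formalism is valid for the nef class $C$; see \cite{gkp16}.
HN filtrations exist, and we write $\mu^+(G)$, $\mu^-(G)$
for the largest and smallest slopes of the factors.
A semistable sheaf is filtered by stable torsion free sheaves of the same slope.
Duals and line bundle twists of semistable sheaves are semistable.
Finally, $\Hom(G, G')=0$ if $\mu^-(G)>\mu^+(G')$.

Since $\chi(\mcO_S)=1$, the Riemann--Roch theorem gives
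\begin{equation} \label{eq:twist}
\chi(G(L))=\chi(G)+c_1(G).L+\tfrac{1}{2}r(G)\,L.(L-K)
\end{equation}
for every divisor $L$.

\begin{lem} \label{lem:basic}
Let $G$ be a torsion free sheaf on $S$ of rank $r>0$.
\begin{enumerate}
\item $H^0(G)=0$ if $\mu^+(G)<0$, and $H^2(G)=0$ if $\mu^-(G)>-\kappa$.
\item $\chi(G) \leq \chi(G^\vee(K))$.
\item If $G$ is stable and $\nu:=c_1(G)/r$, then
\[
2\chi(G)/r \leq 1-K.\nu+\nu^2+1/r^2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Serre duality, and so does (2),
because $\chi(G) \leq \chi(G^{\vee\vee})$.
A stable sheaf is simple, and $\Ext^2(G, G)=\Hom(G, G(K))^\vee=0$ as $\kappa>0$.
Thus
\[
1 \geq \chi(G, G)=r^2+2r\ch_2(G)-c_1(G)^2.
\]
Combining this with $2\chi(G)=2r-K.c_1(G)+2\ch_2(G)$ gives (3).
\end{proof}

On the curve we will use a standard reduction.

\begin{lem} \label{lem:reduction}
Let $\theta$ be a positive non-decreasing function on an interval $I$ with minimum $0$.
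If some semistable bundle $E$ on $C$ satisfies $\mu(E) \in I$ and
$h^0(E)>\rk(E)\,\theta(\mu(E))$, then some stable and globally generated bundle does.
\end{lem}
\begin{proof}
Take such an $E$ of least rank, and then of least degree.
It is stable, since otherwise a Jordan--H\"older factor would have the same property.
Let $E' \subset E$ be the subsheaf generated by $H^0(E)$.
Its HN factors have slopes in $[0, \mu(E)]$, and $h^0(E')=h^0(E)$.
Hence one of these factors has the property in the statement,
and minimality gives $E'=E$.
\end{proof}

\subsection{Adjoint classes}
The next lemma relates $c$ to the geometry of $S$.
For a birational morphism $S \to \bP^2$, let $\ell$ be the pull-back of a line
and $Z_i$ the total transforms of the exceptional curves. We write
\[
C=n\ell-\sum m_iZ_i, \quad K=-3\ell+\sum Z_i.
\]

\begin{lem} \label{lem:types}
Assume $c \geq 5$. Then one of the following holds.
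\begin{itemize}
\item[(A)] The class $C+\frac{c}{2}K$ is pseudo-effective.
\item[(B)] There is a birational morphism $S \to \bP^2$ such that
$m:=n-c$ satisfies $m \geq 2$, $c>2m$, and $m \geq m_i$ for all $i$.
In particular $n>3m$, and the classes
\[
C-(n-3m)\ell+mK, \qquad 3C+nK
\]
are effective.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $P:=C+\frac{c}{2}K$ is not pseudo-effective. Then it is not nef.
As $C$ is nef, the cone theorem gives a $K$-negative extremal ray on which $P$ is negative.
If this ray is spanned by a $(-1)$-curve $Z$ with contraction $\pi$,
then $P=\pi^*\pi_*P-(P.Z)Z$.
So $\pi_*P$ is not pseudo-effective, while $\pi_*C$ is nef, and we can repeat the argument.
We end with a ruling or with $\bP^2$,
on whose fibres or lines the push-forward of $P$ is negative.
A ruling would give a map $C \to \bP^1$ of positive degree less than $c$,
which is impossible. Hence we reach $\bP^2$, and $n<3c/2$. This says $c>2m$.

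Projection from a point of $\bP^2$ of multiplicity $m_i$ shows $n-m_i \geq \gon(C) \geq c$.
Multiplicities do not increase at infinitely near points, so $m_i \leq m$ for all $i$.
Finally, $h^0(\mcO_C(\ell)) \geq 3$, and
\[
h^1(\mcO_C(\ell)) \geq 3+\gamma-n>c/2-1>1.
\]
Hence $\Cliff(C) \leq n-4$, that is, $m \geq 2$.
\end{proof}

We say that $(S, C)$ is of \emph{Type A} or \emph{Type B} accordingly.
We call $(S, C)$ \emph{minimal} if $C.Z \geq 2$ for every $(-1)$-curve $Z$.

\begin{lem} \label{lem:numerics}
Assume $c \geq 5$.
\begin{enumerate}
\item If $(S, C)$ is of Type A, or of Type B with $\kappa \leq n$, then $\tau \geq c\kappa/2$.
In particular, this holds whenever $\kappa \leq c+2$.
\item If $(S, C)$ is minimal of Type B with $m=2$,
then $\kappa \equiv c \pmod 2$ and $\tau=n(n-6)+2\kappa$.
\item If $(S, C)$ is minimal and $\kappa=c+3$, then $\gamma \geq 2c-3$.
\end{enumerate}
\end{lem}
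\begin{proof}
(1) We intersect the classes in Lemma \ref{lem:types} with $C$.
In Type A this is the claim. In Type B we get
\[
\tau \geq (n-3m)n+m\kappa \geq (n-2m)\kappa=(c-m)\kappa>c\kappa/2.
\]

(2) Over each blown-up point, the last blow-up produces a $(-1)$-curve on $S$.
By minimality, all $m_i$ are at least $2$, and hence equal to $2$.
If there are $s$ of them, then $\kappa=3n-2s$ and $\tau=n^2-4s$, where $n=c+2$.

(3) In Type B, part (2) excludes $m=2$, so $n \geq c+3=\kappa$ and $c \geq 7$.
Thus (1) applies in both types, and
\[
4\gamma=2\tau-2\kappa \geq (c-2)(c+3)=4(2c-3)+(c-1)(c-6).
\]
This proves the claim for $c \geq 6$.
For $c=5$ it gives $\gamma \geq 6$, and we have to exclude $\gamma=6$.
In that case we are in Type A with $\kappa=8$, $\tau=20$.
The pseudo-effective class $P=2C+5K$ satisfies $P.C=0$.
An irreducible curve $Z$ with $P.Z<0$ lies in the negative part of the Zariski decomposition of $P$.
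It therefore has $Z^2<0$, $C.Z=0$ and $K.Z<0$, which contradicts minimality.
So $P$ is nef, and $P \equiv 0$ by the Hodge index theorem.
But $P.K=5K^2-16 \neq 0$.
\end{proof}

\section{Clifford type theorem} \label{section:clifford}
The aim of this section is to transfer bounds from $S$ to $C$.

\begin{defin}
A function $\Psi \colon [0, 2\gamma] \to \bR$ is \emph{admissible}
if it is convex and strictly increasing, $\Psi(0)=1$, and
\begin{equation} \label{eq:symmetry}
\Psi(2\gamma-t)=\Psi(t)+\gamma-t \quad (t \in [0, 2\gamma]).
\end{equation}
\end{defin}

\begin{thm} \label{thm:transfer}
Let $\Psi$ be an admissible function with the following properties.
\begin{itemize}
\item[(a)] Every semistable sheaf $G$ on $S$ with $\mu(G) \in [0, \gamma]$
satisfies $\chi(G) \leq r(G)\Psi(\mu(G))$.
\item[(b)] For all $t \in (0, \gamma]$, we have
\[
\frac{t}{\Psi(t)-1}+\frac{2\gamma-t}{\Psi(2\gamma-t)-1} \leq \kappa.
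\]
\end{itemize}
Then every semistable bundle $E$ on $C$ with $\mu(E) \in [0, 2\gamma]$ satisfies
\[
h^0(E) \leq \rk(E)\,\Psi(\mu(E)).
\]
\end{thm}

We fix such a $\Psi$ for the rest of the section.
First we extend (a) to negative slopes.

\begin{lem} \label{lem:negative}
Let $G$ be a semistable sheaf on $S$ of slope $-b$.
If $0<b<\kappa$, then $\chi(G) \leq 0$.
If $\kappa \leq b \leq \tau$, then $\chi(G) \leq r(G)\Psi(b-\kappa)$.
\end{lem}
\begin{proof}
The first claim is Lemma \ref{lem:basic} (1).
If $0 \leq b-\kappa \leq \gamma$, we apply (a) to $G^\vee(K)$
and use Lemma \ref{lem:basic} (2).
In the remaining range, $G(C)$ has slope $t:=\tau-b \in [0, \gamma]$.
By (\ref{eq:twist}), (a) and (\ref{eq:symmetry}),
\[
\frac{\chi(G)}{r(G)}=\frac{\chi(G(C))}{r(G)}+\gamma-t
\leq \Psi(2\gamma-t)=\Psi(b-\kappa). \qedhere
\]
\end{proof}

Now fix a semistable bundle $E$ on $C$ of slope $\mu \in (0, \gamma]$, and put
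\[
p:=\Psi(\mu)-1, \quad q:=\Psi(2\gamma-\mu)-1=p+\gamma-\mu,
\quad \sigma:=\frac{\mu-\gamma}{\tau}.
\]
Then $q \geq p>0 \geq \sigma$.
We record the class of a sheaf on $S$ as the vector $(r, d, e) \in \bR^3$, and set
\[
v_+:=(1, \mu, p), \quad v_-:=(1, \mu-\tau, q).
\]
The class of $\iota_*E$ is $\rk(E)(v_+-v_-)$. The linear form
\[
W(r, d, e):=e-pr-\sigma(d-\mu r)
\]
vanishes on $v_+$ and $v_-$. It plays the role of the first possible wall for $\iota_*E$.
For a subsheaf $E' \subset E$, semistability gives
\begin{equation} \label{eq:Wsub}
W(\iota_*E')=\deg E'-\mu\rk E' \leq 0.
\end{equation}

\begin{lem} \label{lem:below}
Let $G$ be a torsion free sheaf on $S$ whose HN slopes lie in $[\mu-\tau, \mu]$.
Then $W(G) \leq 0$.
\end{lem}
\begin{proof}
We may assume that $G$ is semistable, of slope $\beta$.
We must show $e(G)/r(G) \leq L(\beta):=p+\sigma(\beta-\mu)$. Note that $L(\beta) \geq p>0$.

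For $\beta \in [0, \mu]$, we have $e(G)/r(G) \leq \Psi(\beta)-1 \leq p$.
For $\beta \in (-\kappa, 0)$, we have $e(G)<0$.
For $\beta \in [\mu-\tau, -\kappa]$, Lemma \ref{lem:negative} bounds $e(G)/r(G)$
by the convex function $\Psi(-\beta-\kappa)-1$.
This function equals $0$ at $\beta=-\kappa$, and $q=L(\mu-\tau)$ at $\beta=\mu-\tau$.
Hence it is at most $L(\beta)$ on the whole interval.
\end{proof}

The next lemma is a version of the first wall estimates in
\cite{fey20, fl21, kos22, li19}. As in those papers,
the point is that the equation of $C$ annihilates $\iota_*E$.

\begin{lem} \label{lem:wall}
Let $G$ be a globally generated coherent sheaf on $S$, and $G \to \iota_*E$ a morphism.
Assume that its kernel $N$ is zero, or torsion free with $\mu^+(N) \leq 0$. Then
\[
W(G) \leq 0, \qquad e(G) \leq \frac{p}{\mu}\,d(G).
\]
\end{lem}
\begin{proof}
Let $T \subset G$ be the torsion subsheaf. Let $G_1 \subset G$ be the preimage
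of the part of the HN filtration of $G/T$ with slopes greater than $\mu$.
It suffices to prove both inequalities for $G/G_1$ and for $G_1$.

The sheaf $G/G_1$ is torsion free and globally generated,
so its HN slopes $\beta$ lie in $[0, \mu]$.
The first inequality follows from Lemma \ref{lem:below}.
The second follows from (a), since $\Psi(\beta)-1 \leq p\beta/\mu$ by convexity.

Put $N_1:=N \cap G_1$, so that $G_1/N_1=\iota_*E_1$ for a subsheaf $E_1 \subset E$.
Multiplication by the equation of $C$ maps $G_1(-C)$ into $N_1$.
As $N_1$ is torsion free, we get an inclusion $(G_1/T)(-C) \subset N_1$
of sheaves of the same rank.
Hence the HN slopes of $N_1$ lie in $(\mu-\tau, 0]$.
Lemma \ref{lem:below} and (\ref{eq:Wsub}) now give
\[
W(G_1)=W(N_1)+W(\iota_*E_1) \leq 0.
\]
Since $C$ is nef, $d(T) \geq 0$, and so $d(G_1) \geq \mu\, r(G_1)$. Therefore
\[
e(G_1) \leq p\,r(G_1)+\sigma\bigl(d(G_1)-\mu\, r(G_1)\bigr)
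\leq p\,r(G_1) \leq \frac{p}{\mu}\,d(G_1). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
By Serre duality and (\ref{eq:symmetry}), it is enough to treat slopes $\mu \in [0, \gamma]$.
By Lemma \ref{lem:reduction}, we may assume that $E$ is stable and globally generated.
If $\mu=0$, then $E=\mcO_C$ and there is nothing to prove.
So let $\mu>0$, and keep the notation above. Put
\[
\delta:=p(\tau-\mu)+q\mu, \quad
A:=\frac{p(q+1)}{\delta}, \quad B:=\frac{p(\tau-\mu)-\mu}{\delta}.
\]
Condition (b) reads $q\mu+p(2\gamma-\mu) \leq \kappa pq$.
Adding $\kappa p$ to both sides gives $\delta \leq \kappa p(q+1)$.
It also implies $\mu/p \leq \kappa \leq \tau-\mu$.
Together with $1-B=(q+1)\mu/\delta$, these show
\begin{equation} \label{eq:AB}
A\kappa \geq 1, \qquad 0 \leq B<1, \qquad A=(1-B)\frac{p}{\mu}.
\end{equation}
Consider the linear form
\[
\Lambda(r, d, e):=r+Ad+Be.
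\]
We have $\Lambda(\mcO_S)=1$, $\Lambda(v_+)=1+p$ and $\Lambda(v_-)=0$.

Put $V:=H^0(E)$, and define $F$ by the exact sequence
\[
0 \to F \to V \otimes \mcO_S \to \iota_*E \to 0.
\]
Then $F$ is torsion free, $H^0(F)=0$, and
\[
\Lambda(F)=h^0(E)-\rk(E)(1+p)=h^0(E)-\rk(E)\Psi(\mu).
\]
So we have to show $\Lambda(F) \leq 0$.
Let $F_1 \subset F_2 \subset F$ be the parts of the HN filtration
with slopes $>-\kappa$ and $\geq \mu-\tau$, respectively.
We treat the three pieces in turn.

(1) The sheaf $F_1$ has $H^0(F_1)=H^2(F_1)=0$.
Hence $\chi(F_1) \leq 0$, that is, $r(F_1) \leq -e(F_1)$.
Lemma \ref{lem:wall} applies to $G=(V \otimes \mcO_S)/F_1$, with $N=F/F_1$.
It gives $-e(F_1) \leq -\frac{p}{\mu}d(F_1)$. By (\ref{eq:AB}),
\[
\Lambda(F_1) \leq (1-B)\left(\frac{p}{\mu}\,d(F_1)-e(F_1)\right) \leq 0.
\]

(2) Let $G$ be an HN factor of $F_2/F_1$. Its slope is $-b$ with $\kappa \leq b \leq \tau-\mu$.
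By Lemma \ref{lem:negative},
\[
\Lambda(G)/r(G) \leq 1-Ab+B\bigl(\Psi(b-\kappa)-1\bigr).
\]
The right hand side is convex in $b$. It equals $1-A\kappa \leq 0$ at $b=\kappa$,
and $\Lambda(v_-)=0$ at $b=\tau-\mu$. Hence $\Lambda(F_2/F_1) \leq 0$.

(3) Put $F_3:=F/F_2$. Lemma \ref{lem:wall} applies to $G=(V \otimes \mcO_S)/F_2$, with $N=F_3$.
As $W(\iota_*E)=0$, it gives $W(F_3)=W(G) \leq 0$.
The form $\Lambda-BW$ does not involve $e$, so it is determined by its values on $v_\pm$:
\[
\Lambda-BW=\frac{1+p}{\tau}\bigl(d-(\mu-\tau)r\bigr).
\]
Since $d(F_3) \leq (\mu-\tau)r(F_3)$, we get $\Lambda(F_3) \leq 0$.

Adding the three inequalities gives $\Lambda(F) \leq 0$.
\end{proof}

\section{Stronger BG inequality} \label{section:BG}
Assume $c \geq 5$, so that $\gamma \geq 2c-4>c$. We define
\[
\Psi_c(t):=
\begin{cases}
1+t/c & (t \in [0, c]) \\
2+(t-c)/2 & (t \in [c, 2\gamma-c]) \\
t-\gamma+1+(2\gamma-t)/c & (t \in [2\gamma-c, 2\gamma]).
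\end{cases}
\]
This function is admissible; see Figure \ref{fig:psi}.
In this section we verify condition (a) of Theorem \ref{thm:transfer} for it.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[xscale=0.38, yscale=0.3]
\draw[->] (0,0) node[below]{$0$} -- (22,0) node[right]{$t$};
\draw[->] (0,0) -- (0,12);
\draw (0,1) node[left]{$1$} -- (20,11);
\draw[red, thick] (0,1) -- (6,2) -- (14,6) -- (20,11);
\draw[dashed] (6,0) node[below]{$c$} -- (6,2);
\draw[dashed] (14,0) node[below]{$2\gamma-c$} -- (14,6);
\draw[dashed] (20,0) node[below]{$2\gamma$} -- (20,11);
\draw[dashed] (0,11) node[left]{$g$} -- (20,11);
\end{tikzpicture}
\end{center}
\caption{The function $\Psi_c$ (red) and Clifford's bound $1+t/2$.} \label{fig:psi}
\end{figure}

\begin{thm} \label{thm:BG}
Assume that $(S, C)$ is minimal, $c \geq 5$, and $\kappa \geq c+3$.
Then every semistable sheaf $G$ on $S$ with $\mu(G) \in [0, \gamma]$ satisfies
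\[
\chi(G) \leq r(G)\Psi_c(\mu(G)).
\]
\end{thm}

We keep these assumptions throughout the section.
By a \emph{counterexample} we mean a semistable sheaf
with slope in $[0, \gamma]$ which violates the inequality.

\begin{lem} \label{lem:nef}
If there is a counterexample, then there is one which is stable,
has rank at least $2$, and has nef first Chern class.
\end{lem}
\begin{proof}
Suppose that $G$ is a counterexample of rank one and slope $\beta$, and put $L:=G^{\vee\vee}$.
As $H^2(L)=H^0(L(-C))=0$, we have
\[
h^0(L|_C) \geq h^0(L) \geq \chi(G)>\Psi_c(\beta) \geq 1.
\]
Since $\beta \leq g-1$, it follows that $h^1(L|_C) \geq h^0(L|_C) \geq 2$.
The definition of the Clifford index gives
$h^0(L|_C) \leq 2+(\beta-c)/2 \leq \Psi_c(\beta)$, a contradiction.

Let $r \geq 2$ be the least rank of a counterexample.
By additivity of $\chi$, every counterexample of rank $r$ is stable.
Its class $\nu=c_1/r$ satisfies $0 \leq \nu.C \leq \gamma$,
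and $\nu^2-K.\nu \geq -2$ by Lemma \ref{lem:basic} (3).
The intersection form is negative definite on $C^\perp$, so only finitely many $\nu$ occur.
Fix an ample divisor $H$, and choose a counterexample $G$ of rank $r$
with $c_1(G).H$ minimal.

Suppose that $c_1(G).Z<0$ for an irreducible curve $Z$,
and let $j \colon \widetilde{Z} \to S$ be its normalization.
The last HN factor $Q$ of $j^*(G^{\vee\vee})$ has negative degree, so $H^0(Q)=0$.
The natural map $G \to j_*Q$ is non-zero at the generic point of $Z$.
Hence its kernel $G'$ satisfies $c_1(G').H<c_1(G).H$.
Let $G'' \subset G'$ be the part of the HN filtration with non-negative slopes.
Neither $G/G'$ nor $G'/G''$ has non-zero sections.
Thus $h^0(G'')=h^0(G)$ and $h^1(G'') \leq h^1(G)$.
Since $H^2(G)=0$, we obtain
\[
\chi(G'') \geq \chi(G)>r\,\Psi_c(\mu(G)).
\]
The HN factors of $G''$ have slopes in $[0, \mu(G)]$, so one of them is a counterexample.
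It must have rank $r$, and so it is $G'$ itself.
This contradicts the choice of $G$. Hence $c_1(G)$ is nef.
\end{proof}

Put $t:=c/2$ in Type A, and $t:=n/3$ in Type B.
By Lemma \ref{lem:types}, we have $t>2$ and $C+tK$ is pseudo-effective.
In particular $\tau \geq t\kappa$.
For slopes above $\kappa$ we need the following estimate.

\begin{lem} \label{lem:quadratic}
For $\kappa<\beta \leq \gamma$, we have
\[
f(\beta):=\left(1-\frac{1}{t}\right)\beta-\frac{\beta^2}{\tau} \geq c-3.
\]
\end{lem}
\begin{proof}
For any $a>0$, the function $s \mapsto s^2/(2s+a)$ has derivative less than $1/2$ on $s \geq 0$.
As $t>2$, the function
\begin{equation} \label{eq:increasing}
s \mapsto \left(1-\frac{1}{t}\right)s-\frac{s^2}{2s+a}
\end{equation}
is increasing. Since $\tau \geq 2\beta+\kappa$, taking $a=\kappa$ gives
\begin{equation} \label{eq:f1}
f(\beta) \geq \left(\frac{2}{3}-\frac{1}{t}\right)\kappa.
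\end{equation}
Next, $f(\beta)-f(\kappa)=(\beta-\kappa)(1-1/t-(\beta+\kappa)/\tau)$,
and $(\beta+\kappa)/\tau \leq 2/3$. Hence
\begin{equation} \label{eq:f2}
f(\beta) \geq f(\kappa) \geq \left(1-\frac{2}{t}\right)\kappa \quad \mbox{ if } t \geq 3.
\end{equation}
We distinguish three cases.

(1) Assume Type A. If $c=5$, then $\kappa \geq 8$ and (\ref{eq:f1}) gives $f(\beta) \geq 32/15>2$.
If $c \geq 6$, then (\ref{eq:f2}) gives
\[
f(\beta) \geq (1-4/c)(c+3)=c-1-12/c \geq c-3.
\]

(2) Assume Type B with $m \geq 3$. Then $n \geq 10$ and $n \geq c+3$.
By (\ref{eq:f2}), $f(\beta) \geq (1-6/n)(c+3) \geq c-3$.

(3) Assume Type B with $m=2$, so that $n=c+2$.
By Lemma \ref{lem:numerics} (2), $\kappa-c$ is even and at least $4$,
and $\tau=n(n-6)+2\kappa$.
\begin{itemize}
\item If $c=5$, then (\ref{eq:f1}) gives $f(\beta) \geq \frac{5}{21} \cdot 9>2$.

\item If $c=6$ and $\kappa \geq 12$, then (\ref{eq:f1}) gives $f(\beta) \geq \frac{7}{24} \cdot 12>3$.

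\item If $c=6$ and $\kappa=10$, then $\tau=36$ and $\gamma=13$.
The function $f$ is concave, and $f(10)=125/36$ and $f(13)=247/72$ both exceed $3$.

\item If $c \geq 7$, then $f(\beta) \geq f(\kappa)$ by (\ref{eq:f2}).
Now $f(\kappa)$ is the value of (\ref{eq:increasing}) at $s=\kappa$, for $a=n(n-6)$.
Comparing with $s=c+4$, where $2s+a=c^2$, we get
\[
f(\beta) \geq c+1-\frac{6}{c+2}-\left(1+\frac{4}{c}\right)^2
\geq c+1-\frac{2}{3}-\frac{121}{49}>c-3. \qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BG}]
Suppose that the theorem fails, and take $G$ as in Lemma \ref{lem:nef}. Put
\[
r:=r(G), \quad \nu:=c_1(G)/r, \quad \beta:=\nu.C, \quad x:=-K.\nu, \quad \lambda:=\chi(G)/r.
\]
Thus $\lambda>\Psi_c(\beta) \geq 1$.
Since $\nu$ is nef and $C+tK$ is pseudo-effective,
\begin{equation} \label{eq:x}
x \leq \beta/t.
\end{equation}

(1) Assume $\beta>\kappa$. Then $\Psi_c(\beta)=2+(\beta-c)/2$.
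Both $2r\lambda$ and $2r\Psi_c(\beta)$ are integers, so
\[
2\lambda \geq \beta-c+4+1/r.
\]
On the other hand, $\nu^2 \leq \beta^2/\tau$ by the Hodge index theorem.
Lemma \ref{lem:basic} (3) and (\ref{eq:x}) give
\[
2\lambda \leq 1+\beta/t+\beta^2/\tau+1/r^2.
\]
As $r \geq 2$, these two inequalities imply $f(\beta)<c-3$,
contrary to Lemma \ref{lem:quadratic}.

From now on let $\beta \leq \kappa$. Since $G$ is stable of rank at least $2$,
\[
\Hom(\mcO_S(-K), G)=0, \quad \Hom(G, \mcO_S)=0.
\]
Thus $H^0(G(K))=H^2(G(K))=0$, and $\chi(G(K)) \leq 0$. By (\ref{eq:twist}), this means
\begin{equation} \label{eq:lambdax}
\lambda \leq x.
\end{equation}
Observe that a line through $(c, 2)$ with slope in $[1/c, 1/2]$
lies on or below the graph of $\Psi_c$.

(2) Assume Type A. By (\ref{eq:x}) and (\ref{eq:lambdax}), we have
$\lambda \leq 2\beta/c \leq \Psi_c(\beta)$, a contradiction.

(3) Assume Type B and $\beta \geq n$. As $n \geq c+2 \geq 7$, the same inequalities give
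\[
\lambda \leq \frac{3\beta}{n} \leq 3+\frac{\beta-n}{2} \leq 2+\frac{\beta-c}{2}=\Psi_c(\beta),
\]
a contradiction.

(4) Assume Type B and $\beta<n$.
From $1<\lambda \leq 3\beta/n$ we get $\beta>n/3>m>n-\kappa$.
So the slope of $G(-\ell)$ lies in $(-\kappa, 0)$, and $\chi(G(-\ell)) \leq 0$.
By (\ref{eq:twist}), this means $\nu.\ell \geq \lambda-1$.
Intersecting $\nu$ with the first effective class in Lemma \ref{lem:types} (B), we find
\[
\beta \geq (n-3m)\,\nu.\ell+mx \geq (c-2m)(\lambda-1)+m\lambda=c+(c-m)(\lambda-2).
\]
Since $2 \leq c-m \leq c$, we conclude
$\lambda \leq 2+(\beta-c)/(c-m) \leq \Psi_c(\beta)$.
This final contradiction proves the theorem.
\end{proof}

\section{Mercat's conjecture} \label{section:mercat}
We now combine the two previous sections.

\begin{thm} \label{thm:main}
Assume $c \geq 5$ and $\kappa \geq c+3$.
Then Conjecture \ref{conj:mercat} holds for $C$ in every rank,
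and $\Cliff_r(C)=\Cliff(C)$ for all $r \geq 1$.
\end{thm}

We keep these assumptions in the next two statements.

\begin{prop} \label{prop:psi}
Every semistable bundle $E$ on $C$ with $\mu(E) \in [0, 2\gamma]$ satisfies
$h^0(E) \leq \rk(E)\,\Psi_c(\mu(E))$.
\end{prop}
\begin{proof}
Contracting a $(-1)$-curve $Z$ with $C.Z \leq 1$ maps $C$ isomorphically
onto its image and does not decrease $\kappa$.
So we may assume that $(S, C)$ is minimal.
Then condition (a) of Theorem \ref{thm:transfer} is Theorem \ref{thm:BG}.

Let $u(t)$ be the left hand side of condition (b) for $\Psi=\Psi_c$.
By convexity, $s/(\Psi_c(s)-1)$ is non-increasing in $s$, and it is constant on $(0, c]$.
Hence $u(t) \leq u(c)$ for $t \leq c$.
For $t \in [c, \gamma]$, put $p:=\Psi_c(t)-1$ and $q:=\Psi_c(2\gamma-t)-1$.
Then $1 \leq p \leq q$, the sum $p+q=\gamma-c+2$ is constant, and
\[
u(t)=4+(c-2)\left(\frac{1}{p}+\frac{1}{q}\right).
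\]
This is largest at $p=1$. So for all $t \in (0, \gamma]$,
\[
u(t) \leq u(c)=c+2+\frac{c-2}{\gamma-c+1}.
\]
As $\gamma \geq 2c-4$, the last fraction is at most $3/2$,
which proves (b) when $\kappa \geq c+4$.
When $\kappa=c+3$, the fraction is at most $1$ by Lemma \ref{lem:numerics} (3).
Thus (b) always holds, and Theorem \ref{thm:transfer} applies.
\end{proof}

For small slopes the bound improves itself.
We use kernel bundles, as in \cite{but94, mer02}.

\begin{lem} \label{lem:small}
Every semistable bundle $E$ on $C$ of rank $r$ and slope $\mu \in [0, c)$ satisfies
\[
h^0(E)/r \leq \max\left\{1, \ 1+\frac{\mu-1}{c-1}\right\}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:reduction}, we may assume that $E$ is stable,
globally generated and non-trivial. Then $H^0(E^\vee)=0$.
Put $V:=H^0(E)$ and $k:=\dim V$, and let $M$ be the kernel of $V \otimes \mcO_C \to E$.
We have $H^0(M)=0$, and the HN slopes of $M$ are non-positive.

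We claim that they are all at most $-c$.
Otherwise, let $M_1 \neq 0$ be the part of the HN filtration with slopes greater than $-c$.
The bundle $G:=(V \otimes \mcO_C)/M_1$ is an extension of $E$ by $M/M_1$.
Hence all its subsheaves have slope at most $\mu<c$.
As $G$ is globally generated, we can write $G=\mcO_C^{\oplus a} \oplus G'$ with $a=h^0(G^\vee)$.
Proposition \ref{prop:psi}, applied to the HN factors of $M_1^\vee$, gives
\[
k-a \leq h^0(M_1^\vee) \leq \rk M_1+\frac{\deg M_1^\vee}{c}.
\]
This says $\deg G' \geq c\rk G'$, and so $G'=0$.
Then $G$ is trivial, and so is $M_1$, contrary to $H^0(M)=0$. The claim follows.

A semistable bundle of slope $b \geq c$ has at most $b-c+2$ sections per unit rank.
This follows from Proposition \ref{prop:psi} if $b \leq 2\gamma$,
and from the Riemann--Roch theorem if $b>2\gamma$.
Since $H^0(E^\vee)=0$, the space $V^\vee$ injects into $H^0(M^\vee)$. Therefore
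\[
k \leq h^0(M^\vee) \leq r\mu-(c-2)(k-r).
\]
Equivalently, $(c-1)(k-r) \leq r(\mu-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) of Conjecture \ref{conj:mercat} is Proposition \ref{prop:psi}
on the interval $[c, 2\gamma-c]$.
Part (2) is Lemma \ref{lem:small} for $\mu<c$, and agrees with part (1) for $\mu=c$.

Let $E$ be semistable of rank $r$ with $h^0(E) \geq 2r$ and $\mu(E) \leq g-1$.
Proposition \ref{prop:psi} first gives $\mu(E) \geq c$,
and then $\mu(E)-2h^0(E)/r+2 \geq c-2$. So $\Cliff_r(C) \geq \Cliff(C)$.
Equality is attained by $L^{\oplus r}$,
where $L$ computes $\Cliff(C)$ and has degree at most $g-1$.
\end{proof}

\section{Examples} \label{section:examples}
We finish with the proofs of Theorems \ref{thm:casesintro} and \ref{thm:P3intro}.

\begin{cor} \label{cor:cases}
In each of the three cases of Theorem \ref{thm:casesintro},
the curve $C$ lies on a smooth rational surface with $\kappa \geq c+3$.
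Hence it satisfies Conjecture \ref{conj:mercat} in every rank.
\end{cor}
\begin{proof}
We start with (2). If $0<\kappa \leq c+2$, then Lemma \ref{lem:numerics} (1) and $c \geq 5$ give
\[
3\tau \geq \tfrac{3}{2}c\kappa>(c+2)\kappa \geq \kappa^2,
\]
contrary to the assumption.

In case (1) we have $K^2 \geq 3$, so $-K$ is effective by the Riemann--Roch theorem.
Since $h^0(K+C)=g>1$, the curve $C$ is not a component of an anticanonical divisor.
Thus $\kappa \geq 0$ and $\tau>0$.
The Hodge index theorem gives $\kappa^2 \geq K^2\tau \geq 3\tau$, and we are in case (2).

In case (3), smooth plane curves are covered by (1).
Otherwise, projection from a singular point gives $c \leq \gon(C) \leq n-2$.
Let $S$ be obtained by blowing up the singular points, including the infinitely near ones.
Then $\kappa \geq 3n-(2n-1)=n+1 \geq c+3$.
\end{proof}

\begin{rmk} \label{rmk:genus7}
Let $C$ be a general curve of genus $7$, so that $\Cliff(C)=3$.
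It has a plane model of degree $7$ with $8$ nodes.
Hence it lies on a rational surface of Picard number $9$ with $\kappa=5=\Cliff(C)+2$.
The normal bundle $N$ of its canonical embedding in $\bP^6$ is stable \cite{afo16}.
The bundle $N^\vee(2)$ has rank $5$ and degree $24$,
and the quadrics through $C$ give $10$ independent sections.
So $\Cliff_5(C) \leq 14/5<\Cliff(C)$.
\end{rmk}

\begin{cor} \label{cor:P3}
Let $S \subset \bP^3$ be a smooth surface of degree $a$.
Conjecture \ref{conj:mercat} holds for all smooth curves $C \subset S$
with $\Cliff(C) \geq 3$ if and only if $a \leq 3$.
\end{cor}
\begin{proof}
If $a \leq 3$, then $S$ is rational of Picard number at most $7$,
and Corollary \ref{cor:cases} applies.

For $a \geq 4$ we use a rank three bundle with six sections,
of the kind considered by Mukai and in \cite{lmn12}.
Let $C \in |\mcO_S(a)|$ be smooth. It has degree $a^2$, and $g-1=a^2(a-2)$.
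Lazarsfeld's bound for complete intersections \cite[Exercise 4.12]{laz97}
gives $\gon(C) \geq a(a-1)>2a^2/3$.
Moreover $\Cliff(C) \geq \gon(C)-3$ by \cite{cm91}.

Put $Q:=T_{\bP^3}(-1)|_C$ and $E:=\bigwedge^2Q \cong Q^\vee(1)$.
Both bundles are globally generated.
As $C$ spans $\bP^3$, we have $H^0(Q^\vee)=0$,
and the natural map $\bigwedge^2\bC^4 \to H^0(E)$ is injective.
Since $E^\vee \subset (Q^\vee)^{\oplus 4}$, we also have $H^0(E^\vee)=0$.
So every quotient line bundle of $Q$ or of $E$ is globally generated and non-trivial,
and has degree at least $\gon(C)>2a^2/3$.
The determinant of a rank two quotient of $Q$ is a quotient of $E$.
Hence $Q$ is stable, and so is $E$.

The bundle $E$ has slope $2a^2/3 \leq g-1$ and $h^0(E)/3 \geq 2$. But
\[
1 \leq \frac{2a^2}{3}<a^2-a-1 \leq \Cliff(C)+2
\]
for $a \geq 4$. Thus $E$ violates Conjecture \ref{conj:mercat} (2),
and $\Cliff_3(C)<\Cliff(C)$.
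\end{proof}

\end{document}
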